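\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sharp degree conditions for Ramsey goodness of paths and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arag\~ao, Marciano and Mendon\c{c}a conjectured, for every $n \geq (r-1)(t-1)+1$, the exact minimum degree which forces a red $K_r$ or a blue $P_t$ in every red-blue colouring of the edges of a graph with $n$ vertices. We prove their conjecture in full, using a slight sharpening of a recent theorem of Hou and Wang on independent sets. We also consider an arbitrary tree with $t$ vertices in place of the path. Here we disprove a conjecture of Luo and Peng, and show that for $n > 8(r-1)(t-1)$ the threshold is determined exactly by the case $r=2$.
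\end{abstract}

\maketitle

\section{Introduction}

Given graphs $G$, $F$ and $H$, the notation $G \to (F,H)$ means that the edges of $G$ cannot be coloured red and blue without creating a red $F$ or a blue $H$. The order of the smallest complete graph with this property is the Ramsey number $r(F,H)$, and $r(F,H,H')$ is defined in the same way with three colours.

Chv\'atal~\cite{Chv} proved that $r(K_r,T)=(r-1)(t-1)+1$ for every tree $T$ with $t$ vertices. In other words, one cannot do better than to join $r-1$ blue cliques of size $t-1$ by red edges. Connected graphs for which this colouring is optimal were called $r$-good by Burr and Erd\H{o}s~\cite{BE}, and there is now a large theory of Ramsey goodness (see, for example,~\cite{NR,PS}).

A second line of research, started by Schelp~\cite{Sch}, replaces the complete graph by a graph of large minimum degree (see~\cite{BKLL,KPS} for results on paths, cycles and trees). Arag\~ao, Marciano and Mendon\c{c}a~\cite{AMM} combined the two. Writing $P_t$ for the path with $t$ vertices, they proved that if $G$ has $n \geq (r-1)(t-1)+1$ vertices, then
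\begin{equation}\label{eq:AMM}
\delta(G) \geq n-\ceil{t/2} \quad \Rightarrow \quad G \to (K_r,P_t).
\end{equation}
This is tight when $n=r(K_r,P_t)$. They conjectured the optimal condition for every larger $n$ \cite[Conjecture~1.3]{AMM}, and proved it for $r \leq 3$. Our main result confirms their conjecture.

\begin{theorem}\label{thm:paths}
Let $r,t \geq 2$ and $k \geq 1$ be integers, and let $G$ be a graph with $n$ vertices, where $(r-1)(t-1)k < n \leq (r-1)(t-1)(k+1)$. If
\[
\delta(G) \geq n-\ceil{\frac{k}{k+1}\ceil{\frac{n}{r-1}}}
\]
then $G \to (K_r,P_t)$.
\end{theorem}

By a construction from~\cite{AMM}, the bound is best possible for all values of the parameters. The case $k=1$ follows quickly from~\eqref{eq:AMM}. The case $k \geq t-3$ was proved by You~\cite{You}, extending a result of Luo and Peng~\cite{LP}. This left open the range $2 \leq k \leq t-4$ for every $r \geq 4$.

Since Chv\'atal's theorem holds for all trees, it is natural to ask the same question for them. For a tree $T$ with $t \geq 2$ vertices and $n>(r-1)(t-1)$, let $f_r(n,T)$ be the least integer $d$ such that $G \to (K_r,T)$ for every graph $G$ with $n$ vertices and $\delta(G) \geq d$. Thus $f_2(n,T)$ is just the minimum degree which forces a copy of $T$. Throughout the paper we write
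\[
M=\ceil{\frac{n}{r-1}},
\]
and we let $k$ be the integer with $k(t-1)<M \leq (k+1)(t-1)$, in agreement with Theorem~\ref{thm:paths}. That theorem and its tightness then read $f_r(n,P_t)=n-M+\floor{M/(k+1)}$.

Luo and Peng~\cite[Conjecture~1.4]{LP} proposed an extension to all trees, which would imply
\begin{equation}\label{eq:LP}
f_r(n,T) \leq n-M+\max\big\{\Delta(T),\floor{M/(k+1)}\big\}.
\end{equation}
We will see in Section~\ref{sec:constructions} that, for every $r \geq 2$ and $k \geq 1$, there are double stars for which~\eqref{eq:LP} fails. The reason is that $f_2(M,T)$ depends on more than the order and the maximum degree of $T$. Our second theorem shows that, once $n$ exceeds a small multiple of the Ramsey number, this embedding threshold determines the answer for every $r$.

\begin{theorem}\label{thm:trees}
Let $r,t \geq 2$, and let $T$ be a tree with $t$ vertices. Then
\begin{equation}\label{eq:identity}
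f_r(n,T)=n-M+f_2(M,T)
\end{equation}
in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n>8(r-1)(t-1)$;
\item $n>2(r-1)(t-1)$, and $t$ is sufficiently large in terms of $\Delta(T)$.
\end{enumerate}
\end{theorem}

If we regard the non-edges of $G$ as a third colour, both theorems become statements about ordinary Ramsey numbers.

\begin{corollary}\label{cor:ramsey}
Let $r,t \geq 2$ and $\ell \geq 1$, and let $T$ be a tree with $t$ vertices. If $T=P_t$, or if $\ell>7(t-1)$, then
\[
r(K_r,T,K_{1,\ell})=(r-1)\big(r(T,K_{1,\ell})-1\big)+1.
\]
\end{corollary}

Luo and Peng~\cite{LP} proved this formula for all trees when $\ell \equiv 1 \pmod{t-1}$, and in most cases when $\ell \equiv 2 \pmod{t-1}$. They also raised the problem of finding all the numbers $r(K_r,P_t,K_{1,\ell})$. Corollary~\ref{cor:ramsey} solves it, since $r(P_t,K_{1,\ell})$ was determined by Parsons~\cite{Par}.

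For paths,~\eqref{eq:identity} holds for all $n \geq r(K_r,P_t)$. We have not been able to prove this for general trees, and leave it as a conjecture.

\begin{conjecture}\label{conj:trees}
The identity~\eqref{eq:identity} holds for all $r,t \geq 2$, every tree $T$ with $t$ vertices, and every $n>(r-1)(t-1)$.
\end{conjecture}

Our proof shows that for $n>2(r-1)(t-1)$ this would follow from a tree embedding conjecture of Havet, Reed, Stein and Wood~\cite{HRSW}.

\subsection{Overview of the proof}

Suppose that~\eqref{eq:identity} fails. Take a colouring which shows this, and let $F$ be the complement of its red graph. Then $F$ has no independent set of size $r$, and by the degree condition it has no clique of size $M$. After passing to an induced subgraph, we may also assume that the blue graph has large minimum degree. These first steps follow~\cite{AMM} and~\cite{You}.

In~\cite{You}, Brooks' theorem is now used to find a vertex of degree at least $M$ in $F$. We use instead a recent theorem of Hou and Wang~\cite{HW}, which provides a vertex of degree about $6M/5$. The additional $M/5$ edges at this vertex must be blue. The problem is thereby reduced to one in which $r$ no longer appears: to embed $T$ in a graph with large minimum degree and one vertex of larger degree. For paths and $k \geq 2$ this is easy. For an arbitrary tree we prove a suitable embedding lemma, using the recently established Erd\H{o}s--S\'os theorem.

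Section~\ref{sec:constructions} contains the lower bounds and the counterexample to~\eqref{eq:LP}. In Section~\ref{sec:independent} we prove the form of the theorem of Hou and Wang that we need. Theorems~\ref{thm:paths} and~\ref{thm:trees} are proved in Sections~\ref{sec:paths} and~\ref{sec:trees}, and Corollary~\ref{cor:ramsey} is deduced at the end of Section~\ref{sec:trees}.

\section{Constructions}\label{sec:constructions}

Let $T$ be a tree with $t \geq 2$ vertices, and let $n>(r-1)(t-1)$. We begin with the lower bound in~\eqref{eq:identity}. The construction is a common generalisation of those in~\cite[Example~2.2]{AMM} and~\cite{LP}.

\begin{example}\label{ex:join}
Let $d=f_2(M,T)$, and let $B_0$ be a $T$-free graph with $M$ vertices and minimum degree $d-1$. Split a set of $n$ vertices into $r-1$ parts of size at most $M$. On each part place a blue copy of an induced subgraph of $B_0$, and join vertices in different parts by red edges. There is no red $K_r$ and no blue $T$, and each vertex is non-adjacent to at most $M-d$ others. The minimum degree is therefore at least $n-M+d-1$, so
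\begin{equation}\label{eq:lower}
f_r(n,T) \geq n-M+f_2(M,T).
\end{equation}
\end{example}

A disjoint union of $k+1$ cliques, with $M$ vertices in total and sizes as equal as possible, is $T$-free. Hence, for every $1 \leq j \leq k$,
\begin{equation}\label{eq:cliques}
f_2(M,T) \geq \floor{\frac{M}{k+1}} \geq \floor{\frac{j(t-1)+1}{j+1}}.
\end{equation}
The second inequality holds because $M \geq k(t-1)+1$ and the last fraction, which equals $t-1-\frac{t-2}{j+1}$, is non-decreasing in $j$.

The next example disproves~\eqref{eq:LP}. It uses a standard obstruction to double stars (see, for instance,~\cite{NSZ}): the two ends of every edge have too few neighbours between them.

\begin{example}\label{ex:double}
Fix $r \geq 2$ and $k \geq 1$. Let $q$ be large, set $t=q^2-1$, and let $T$ be the double star whose adjacent centres have degrees $\ceil{t/2}$ and $\floor{t/2}$. Consider the $(q-1)^2$-regular graph on $[q]^2$ in which two vertices are adjacent if they differ in both coordinates. If $(i,j)$ and $(i',j')$ are adjacent, then $(i,j')$ and $(i',j)$ are adjacent to neither of them. So every double star in this graph has at most $q^2-2<t$ vertices.

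Adding $k-1$ disjoint copies of $K_{t-1}$, we obtain a $T$-free graph with $M=k(t-1)+2$ vertices and minimum degree $(q-1)^2$. Thus
\[
f_2(M,T)>t-2q+2, \qquad \text{whereas} \qquad \max\bigg\{\Delta(T),\floor{\frac{M}{k+1}}\bigg\} \leq \frac{kt}{k+1}+1.
\]
By~\eqref{eq:lower}, for $n=(r-1)M$ the bound~\eqref{eq:LP} fails by at least $t/(k+1)-O(\sqrt{t})$.
\end{example}

\section{Independent Sets}\label{sec:independent}

In order to settle a conjecture of Brandt, Hou and Wang~\cite{HW} proved that every graph $F$ satisfies
\[
\alpha(F) \geq \frac{v(F)}{\max\big\{\omega(F),\,5(\Delta(F)+1)/6\big\}},
\]
where $\alpha(F)$ and $\omega(F)$ are the independence number and the clique number. This gives the following theorem when $a \geq 5b$. We use the slightly wider range to absorb rounding errors.

\begin{theorem}\label{thm:independent}
Let $a$ and $b$ be positive integers with $a \geq 5b-2$. If $F$ is a graph with $\omega(F) \leq a$ and $\Delta(F) \leq a+b-1$, then $v(F) \leq a \cdot \alpha(F)$.
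\end{theorem}

The statement is false for $a=5b-3$, as one sees by replacing each vertex of $C_5$ by a clique of size $2b-1$. The proof below is the argument of Hou and Wang, with the integrality of the estimates taken into account and their two transversal lemmas merged into one. We give it in full, since the sharper form does not follow from their statement.

An \emph{independent transversal} of disjoint sets $V_1,\dots,V_h$ is an independent set consisting of one vertex from each. We write $V_S=\bigcup_{i \in S}V_i$, and $N[J]$ for the set of vertices which lie in $J$ or have a neighbour in $J$. We first record the outcome of Haxell's augmenting argument~\cite{Hax}, in the form used by King~\cite{King} and in~\cite{HW}.

\begin{lemma}\label{lem:augment}
Let $V_1,\dots,V_h$ be disjoint sets of vertices in a graph, and let $y$ be a vertex in none of them. Suppose that they have an independent transversal, and that every independent transversal contains a neighbour of $y$. Then there are a non-empty set $S \subseteq [h]$, an independent transversal $Y$ of $(V_i)_{i \in S}$, and a set $X \subseteq V_S$ with $|X| \leq |S|-1$, such that for each $i \in S$ every vertex of $V_i$ has a neighbour in $(X \cup Y \cup \{y\}) \setminus V_i$.
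\end{lemma}

\begin{proof}
We may delete all edges inside the parts $V_i$. Given an independent transversal $I$ and distinct vertices $x_1=y,x_2,\dots,x_j$, put $Y_i=N(x_i) \cap I$. Call $(I;x_1,\dots,x_j)$ a \emph{configuration} if, for each $i \geq 2$, the vertex $x_i$ lies in a part which meets $Y_1 \cup \dots \cup Y_{i-1}$, and has no neighbour in
\[
\{x_1,\dots,x_{i-1}\} \cup Y_1 \cup \dots \cup Y_{i-1}.
\]
The sets $Y_i$ are then disjoint. Configurations with $j=1$ exist, so we may choose a configuration for which $(|Y_1|,\dots,|Y_j|,\infty)$ is lexicographically smallest.

Suppose that some $Y_\ell$ is empty. Then $\ell \geq 2$ by assumption, so $x_\ell$ lies in the same part as some $w \in Y_i$ with $i<\ell$. Replacing $w$ by $x_\ell$ in $I$ gives an independent transversal $I'$. As $x_\ell$ is adjacent to none of $x_1,\dots,x_i$, this leaves $Y_1,\dots,Y_{i-1}$ unchanged and turns $Y_i$ into $Y_i \setminus \{w\}$. Hence $(I';x_1,\dots,x_i)$ is a smaller configuration, a contradiction.

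So every $Y_i$ is non-empty. Let $Y=Y_1 \cup \dots \cup Y_j$ and $X=\{x_2,\dots,x_j\}$, and let $S$ index the parts which meet $Y$. Then $|X| \leq |Y|-1=|S|-1$. A vertex of $V_S$ with no neighbour in $X \cup Y \cup \{y\}$ would be different from $x_1,\dots,x_j$, and appending it would give a smaller configuration. So there is no such vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
Let $F$ be a counterexample with as few vertices as possible, and let $\alpha=\alpha(F)$, so that $v(F)>a\alpha$. Call a clique \emph{large} if it has at least $a-b+1$ vertices, and note that $a-b+1 \geq 4b-1$. We start with four observations.

\begin{enumerate}[label=(\alph*),itemsep=4pt]
\item \emph{If $J$ is a non-empty independent set, then at most $b|J|-1$ vertices have two or more neighbours in $J$.} Indeed, $\alpha(F-N[J]) \leq \alpha-|J|$, so by minimality $F-N[J]$ has at most $a(\alpha-|J|)$ vertices. Thus $|N[J]| \geq a|J|+1$, while $\sum_{u \in J}(d(u)+1) \leq (a+b)|J|$.

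\item \emph{A vertex of a large clique has at most $2b-1$ neighbours outside it.} This follows from the bound on $\Delta(F)$.

\item \emph{A vertex $z$ outside a maximal clique $C$ has at most $2b-1$ neighbours in $C$.} To see this, apply (a) to $\{z,w\}$, where $w \in C$ is not adjacent to $z$.

\item \emph{Distinct large maximal cliques $C$ and $C'$ are disjoint.} Otherwise $|C' \setminus C| \leq 2b-1$ by (b), and $|C' \cap C| \leq 2b-1$ by (c), so $C'$ would not be large.
\end{enumerate}

By (d), each large clique $Q$ lies in a unique maximal clique, which we denote by $Q^*$.

\begin{claim}
Let $Q_1,\dots,Q_h$ be large cliques such that $Q_1^*,\dots,Q_h^*$ are distinct, and let $Z$ be an independent set of one or two vertices outside $Q_1^* \cup \dots \cup Q_h^*$. Then $Q_1,\dots,Q_h$ have an independent transversal disjoint from $N[Z]$.
\end{claim}

We prove the claim by induction on $h$, the case $h=0$ being trivial. Suppose first that $Z=\{z\}$. By (c), some $w \in Q_h$ is not adjacent to $z$. By (d), we may apply the induction hypothesis to $Q_1,\dots,Q_{h-1}$ and $\{z,w\}$. Adding $w$ gives the required transversal.

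Now suppose that the claim fails for $Z=\{x,y\}$. By the previous case, the sets $V_i=Q_i \setminus N(x)$ have an independent transversal, so Lemma~\ref{lem:augment} applies to them and to $y$. Let $S$, $X$ and $Y$ be the resulting sets, and let $s=|S|$. For $i \in S$, every $w \in Q_i$ is of at least one of the following three types.

\begin{itemize}[itemsep=4pt]
\item The vertex $w$ has a neighbour in $(Y \cup \{x\}) \setminus Q_i$. The set $Y \cup \{x\}$ is independent, so $w \notin Y$, and the vertex of $Y$ in $Q_i$ is a second neighbour of $w$ in this set. By (a), there are at most $b(s+1)-1$ such vertices in total.

\item The vertex $w$ is adjacent to $y$. By the previous case, $(Q_i)_{i \in S}$ has an independent transversal $Y'$ such that $Y' \cup \{y\}$ is independent, and $w$ has two neighbours in $Y' \cup \{y\}$. So there are again at most $b(s+1)-1$ such vertices.

\item The vertex $w$ has a neighbour in $X \setminus Q_i$. By (b), there are at most $(s-1)(2b-1)$ such vertices.
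\end{itemize}
It follows that
\[
(4b-1)s \leq \sum_{i \in S}|Q_i| \leq 2b(s+1)-2+(s-1)(2b-1)=(4b-1)s-1.
\]
This contradiction proves the claim.

Now choose $h$ as large as possible such that there are an independent set $J$ of size $\alpha-h$ and large cliques $Q_1,\dots,Q_h$, all disjoint from $N[J]$, with $Q_1^*,\dots,Q_h^*$ distinct. Such a choice exists, since $h=0$ is allowed. Let $U=V(F) \setminus (Q_1^* \cup \dots \cup Q_h^*)$. As $\omega(F) \leq a$, we have $|U|>a|J|$.

If some $z \in U$ lay outside $N[J]$, then the claim would extend $J \cup \{z\}$ to an independent set of size $\alpha+1$. Hence $U \subseteq N[J]$, and in particular $J$ is non-empty. For $u \in J$, let
\[
A_u=U \setminus N\big[J \setminus \{u\}\big].
\]
Each $A_u$ is a clique, since for distinct non-adjacent $x,y \in A_u$ the claim would extend $(J \setminus \{u\}) \cup \{x,y\}$ to an independent set of size $\alpha+1$. Every vertex of $U$ with fewer than two neighbours in $J$ lies in some $A_u$, so (a) gives
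\[
\sum_{u \in J}|A_u| \geq |U|-b|J|+1>(a-b)|J|.
\]
Therefore some $A_u$ is large. Since $A_u \subseteq U$, the clique $A_u^*$ differs from $Q_1^*,\dots,Q_h^*$. Replacing $J$ by $J \setminus \{u\}$ and setting $Q_{h+1}=A_u$ now contradicts the choice of $h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:paths}}\label{sec:paths}

The following proposition reduces both of our theorems to embedding problems.

\begin{proposition}\label{prop:reduction}
Let $r,t \geq 2$, let $T$ be a tree with $t$ vertices, and let $n>(r-1)(t-1)$. If~\eqref{eq:identity} fails, then there is a $T$-free graph $B$ with
\[
\delta(B) \geq f_2(M,T) \qquad \text{and} \qquad \Delta(B) \geq f_2(M,T)+\floor{\frac{M+1}{5}}.
\]
In particular, if $k \geq 2$ then $\delta(B) \geq \floor{(2t-1)/3}$ and $\Delta(B) \geq t-1$.
\end{proposition}

\begin{proof}
Set $d=f_2(M,T)$, $a=M-1$ and $b=\floor{(M+1)/5}$, and note that $a \geq 5b-2$. By~\eqref{eq:lower}, we have $f_r(n,T)>n-M+d$. So there is a graph $G$ with $n$ vertices and $\delta(G) \geq n-M+d$, coloured with no red $K_r$ and no blue $T$. Every vertex of $G$ is non-adjacent to at most $a-d$ others.

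Let $F_0$ be the complement of the red graph, so that the edges of $F_0$ are the blue edges and the non-edges of $G$. Then $v(F_0)=n>a(r-1) \geq a \cdot \alpha(F_0)$. Let $F$ be a minimal induced subgraph of $F_0$ such that
\begin{equation}\label{eq:ratio}
v(F)>a \cdot \alpha(F),
\end{equation}
and let $B$ be the blue graph on $V(F)$. For each $u \in V(F)$, minimality gives
\[
v(F)-d_F(u)-1 \leq a \cdot \alpha\big(F-N_F[u]\big) \leq a\big(\alpha(F)-1\big),
\]
and hence $d_F(u) \geq a$. Since
\begin{equation}\label{eq:blue}
d_B(u) \geq d_F(u)-(a-d),
\end{equation}
we obtain $\delta(B) \geq d$.

A clique of size $M$ in $F$ would span a blue graph with minimum degree at least $a-(a-d)=d$, and this would contain $T$ by the definition of $d$. Thus $\omega(F) \leq a$. It follows that $\Delta(F) \geq a+b$: if $b \geq 1$ this holds by~\eqref{eq:ratio} and Theorem~\ref{thm:independent}, and if $b=0$ we have already proved it. By~\eqref{eq:blue}, we conclude that $\Delta(B) \geq d+b$.

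Finally, let $k \geq 2$. Then $d \geq \floor{(2t-1)/3}$ by~\eqref{eq:cliques}, and $M \geq 2t-1$, so
\[
\Delta(B) \geq \floor{\frac{2t-1}{3}}+\floor{\frac{2t}{5}} \geq \frac{2t-3}{3}+\frac{2t-4}{5}=\frac{16t-27}{15}>t-2. \qedhere
\]
\end{proof}

For paths, the embedding problem is solved by the following classical fact, which is part of~\cite[Lemma~4.1]{AMM}.

\begin{lemma}\label{lem:components}
If $B$ is a $P_t$-free graph with $\delta(B) \geq \floor{t/2}$, then every component of $B$ has at most $t-1$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Suppose first that $k=1$. Then $\delta(G) \geq n-\ceil{M/2}$ and $n \geq (r-1)(M-1)+1$. Applying~\eqref{eq:AMM}, which is~\cite[Theorem~1.1]{AMM}, with $M$ in place of $t$, we obtain $G \to (K_r,P_M)$. This suffices, since $M \geq t$.

Now let $k \geq 2$ and set $d=\floor{M/(k+1)}$, so that the hypothesis is $\delta(G) \geq n-M+d$. By~\eqref{eq:cliques}, we have $f_2(M,P_t) \geq d \geq \floor{t/2}$. A graph with $M$ vertices and minimum degree at least $d$ has at most $k$ components, since each has more than $M/(k+1)$ vertices. As $M>k(t-1)$, one of them has at least $t$ vertices, so the graph contains $P_t$ by Lemma~\ref{lem:components}. Hence $f_2(M,P_t)=d$, and it remains to prove~\eqref{eq:identity} for $T=P_t$.

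If it fails, then Proposition~\ref{prop:reduction} gives a $P_t$-free graph $B$ with $\delta(B) \geq d \geq \floor{t/2}$ and $\Delta(B) \geq t-1$. A vertex of maximum degree in $B$ lies in a component with at least $t$ vertices, which contradicts Lemma~\ref{lem:components}.
\end{proof}

\section{Proof of Theorem~\ref{thm:trees}}\label{sec:trees}

To apply Proposition~\ref{prop:reduction} to other trees we need a substitute for Lemma~\ref{lem:components}. Havet, Reed, Stein and Wood~\cite{HRSW} conjectured that every graph with minimum degree at least $\floor{2m/3}$ and maximum degree at least $m$ contains every tree with $m$ edges. They proved this with $2/3$ replaced by $1-\gamma$, for a very small constant $\gamma>0$. Pokrovskiy, Versteegen and Williams~\cite{PVW} proved the conjecture for large trees of bounded degree. We use their result only for part~(ii).

\begin{theorem}[\cite{PVW}]\label{thm:PVW}
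For every $D$ there exists $m_0$ such that the following holds for all $m \geq m_0$. Every graph $B$ with $\delta(B) \geq \floor{2m/3}$ and $\Delta(B) \geq m$ contains every tree with $m$ edges and maximum degree at most $D$.
\end{theorem}

For part~(i), we take advantage of the fact that the maximum degree in Proposition~\ref{prop:reduction} grows with $k$. We will need the Erd\H{o}s--S\'os theorem, whose recent proof was found by GPT-6 Astra; see Riordan and Scott~\cite{RS} or Wood~\cite{Wood}.

\begin{theorem}\label{thm:ES}
If $T$ is a tree with $m \geq 1$ edges, then every $T$-free graph with $L$ vertices has at most $(m-1)L/2$ edges.
\end{theorem}

We also use the greedy embedding: in a graph of minimum degree at least $q$, every tree with at most $q$ edges can be embedded with any given vertex sent to any given place. The idea of the next lemma is to hang several small branches of $T$ from a vertex of maximum degree. If one of them does not fit, then the neighbourhood of this vertex lies in a subgraph which is too dense to be $T$-free.

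\begin{lemma}\label{lem:embedding}
Let $T$ be a tree with $m \geq 1$ edges, and let $d=\floor{(8m+1)/9}$. If $B$ is a graph with
\[
\delta(B) \geq d \qquad \text{and} \qquad \Delta(B) \geq d+\frac{8m-2}{5},
\]
then $B$ contains $T$.
\end{lemma}

\begin{proof}
Suppose that $B$ is $T$-free, and set $g=m-d$. Then $g \geq 1$ by the greedy embedding, and $g \leq (m+7)/9$ by the definition of $d$.

Root $T$ arbitrarily. Among the vertices with at least $g$ proper descendants, let $z$ be one furthest from the root. By a \emph{branch} we mean the subtree formed by a child of $z$ and its descendants. Each branch has at most $g$ vertices, and deleting all the branches leaves a tree $T_0$ with at most $m-g=d$ edges.

Embed $T_0$ greedily, sending $z$ to a vertex $v$ of maximum degree. Then extend the embedding by one whole branch at a time, for as long as possible. Since $B$ is $T$-free, some branch $T'$ cannot be added. Let $h=v(T')$, and let $W$ be the set of vertices used so far. Thus $1 \leq h \leq g$ and $|W| \leq m+1-h$.

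Starting from $B-W$, repeatedly delete a vertex with fewer than $h-1$ remaining neighbours until there is none, and let $X$ be the set of deleted vertices. If a neighbour of $v$ remained, we could embed $T'$ greedily in the remaining graph with its root at that neighbour. Hence $W \cup X$ contains $v$ and all its neighbours, and so
\[
L:=|W \cup X| \geq \Delta(B)+1 \geq d+\frac{8m+3}{5}=:L_0.
\]

Set $p=d-h+2$ and $p_0=m-2g+2$, so that $p_0 \leq p \leq d+1$ and $|W| \leq p+g-1$. Note that $p_0 \geq (7m+4)/9$. Each vertex of $X$ has at least $p$ neighbours which lie in $W$ or were deleted before it. Therefore $B[W \cup X]$ has at least $p|X| \geq p(L-p-g+1)$ edges, and Theorem~\ref{thm:ES} gives
\begin{equation}\label{eq:phi}
\phi(p,L):=2p(L-p-g+1)-(m-1)L \leq 0.
\end{equation}

Since $2p \geq 2p_0>m-1$, we have $\phi(p,L) \geq \phi(p,L_0)$. Moreover, $\phi(x,L_0)$ is increasing for $x \leq d+1$, because its derivative there is
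\[
2(L_0-g+1-2x) \geq 2\bigg(\frac{8m+3}{5}-m-1\bigg)>0.
\]
Hence $\phi(p,L) \geq \phi(p_0,L_0)$. But, using $9g \leq m+7$,
\begin{align*}
5\phi(p_0,L_0) &= 2(m-2g+2)(8m-2)-(m-1)(13m-5g+3)\\
&= 3m^2+38m-5-(27m-3)g\\
&\geq 3m^2+38m-5-3m(m+7)=17m-5>0,
\end{align*}
which contradicts~\eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Suppose that~\eqref{eq:identity} fails, let $B$ be the $T$-free graph given by Proposition~\ref{prop:reduction}, and set $m=t-1$.

In case (i) we have $k \geq 8$ and $M \geq 8m+1$. By~\eqref{eq:cliques} with $j=8$, we have $f_2(M,T) \geq d:=\floor{(8m+1)/9}$, and therefore
\[
\delta(B) \geq d \qquad \text{and} \qquad \Delta(B) \geq d+\floor{\frac{8m+2}{5}} \geq d+\frac{8m-2}{5}.
\]
This contradicts Lemma~\ref{lem:embedding}.

In case (ii) we have $k \geq 2$, so $\delta(B) \geq \floor{2m/3}$ and $\Delta(B) \geq m$. This contradicts Theorem~\ref{thm:PVW}.
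\end{proof}

The last step applies equally to any tree for which the conjecture of Havet, Reed, Stein and Wood holds, which justifies the remark after Conjecture~\ref{conj:trees}. We finish by deducing the three-colour Ramsey numbers.

\begin{proof}[Proof of Corollary~\ref{cor:ramsey}]
Let $M=r(T,K_{1,\ell}) \geq t$ and $n=(r-1)(M-1)+1$, so that $M=\ceil{n/(r-1)}$. For the lower bound, take $r-1$ copies of $K_{M-1}$, each coloured blue and green with no blue $T$ and no green $K_{1,\ell}$, and join them by red edges.

For the upper bound, observe first that~\eqref{eq:identity} holds. If $T=P_t$, this follows from Theorem~\ref{thm:paths},~\eqref{eq:lower} and~\eqref{eq:cliques}. If $\ell>7(t-1)$, then eight blue copies of $K_{t-1}$ joined by green edges show that $M>8(t-1)$, so Theorem~\ref{thm:trees}(i) applies. By the definition of $M$ we have $f_2(M,T) \leq M-\ell$, and hence $f_r(n,T) \leq n-\ell$. In a colouring of $K_n$ with no green $K_{1,\ell}$, the red and blue edges form a graph of minimum degree at least $n-\ell$. So there is a red $K_r$ or a blue $T$.
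\end{proof}

\end{document}
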